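# A Short Proof of Exponential Ergodicity for Queues with Hawkes Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hong proved that a stable single-server queue with Hawkes arrivals converges to stationarity exponentially fast in total variation when birth times and job sizes are light-tailed. We give an elementary proof of this theorem and of the coupling bounds behind it. The proof rests on one observation: a cluster of arrivals can be deleted without changing the present state if the server has been idle since the cluster ended. Deleting the past clusters one at a time reduces the theorem to Markov's inequality and a geometric series. No stationary moment bounds, stopping times or martingales are needed. The resulting bounds imply the original ones, with the original constants, and have an explicit prefactor.

*Keywords:* Hawkes processes; single-server queue; exponential ergodicity; coupling

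## 1 Introduction

A single-server queue with Poisson input forgets its past whenever it empties. With self-exciting input this is no longer so, because customers who have already left may still trigger arrivals. The convergence of a Hawkes/GI/1 queue to its steady state therefore involves two kinds of memory, the unfinished work and the unfinished clusters of arrivals.

Chen and Hong (2023) showed that both are forgotten exponentially fast. Their main result consists of coupling bounds for the workload and the observed busy period (their Theorem 2), together with a total variation bound for the full state (their Corollary 1).

Their proof has two stages. The first restarts a dominating process when the initial clusters end, stops an exponential supermartingale at a hitting time, and separately estimates the work accumulated before the restart. The second averages the resulting bound over a stationary initial state. This requires exponential moments of the stationary workload, residual work and residual lifetime. Those moments take most of the effort. They are obtained from an auxiliary M/GI/1 queue, the Pollaczek–Khinchine formula, Poisson thinning, a stochastic ordering argument and the Borel distribution.

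We replace both stages by one deterministic lemma, used twice. If the capacity available since a cluster ended exceeds all the work offered to the queue, then the server has been idle since then, and the cluster can be deleted. The first use deletes the initial state and gives the coupling bounds. The second deletes the $n$-th most recent past cluster from a queue that has no older ones. This can fail only if a sum of independent variables is nonnegative, and the failure probabilities are bounded by a geometric series. In this way we never have to estimate a stationary random variable.

The moment theorem and the online learning application in Chen and Hong (2023) are separate results, which we neither use nor reprove. Exponential tails for the stationary workload and busy period do follow from our argument.

**Organization of the paper.** Section 2 discusses earlier work and Section 3 sets up the model. The results are stated in Section 4 and proved in Section 5, and Section 6 concludes. The Appendix checks the range of the exponents.

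## 2 Related Literature

We draw on two lines of research.

**Hawkes processes and their queues.** The cluster representation is due to Hawkes and Oakes (1974). Convergence and regeneration of the Hawkes process itself are studied by Brémaud, Nappo and Torrisi (2002) and Graham (2021), and infinite-server queues by Daw and Pender (2018) and Koops et al. (2018). For one server, Chen (2021) samples the steady state exactly by dominating the backward net input with a random walk indexed by clusters. Counting the whole work of a cluster at a single instant, as we do, goes back at least to that paper. The state description and the semi-synchronous coupling are from Chen and Hong (2023), whose proof is the only earlier one we know. The Appendix bounds the length of a cluster by the sum of its birth times, following Reynaud-Bouret and Roy (2007) and Chen (2021).

**Coupling of monotone systems.** Ordered queues with common input merge when the larger one empties. This classical fact underlies the convergence rates of Lund, Meyn and Tweedie (1996), and Chen and Hong use it too. Building the steady state by extending the input backward is due to Loynes (1962). Asking when such an extension stops affecting the present is the principle of coupling from the past (Propp and Wilson, 1996). Our contribution is to make the extension one cluster at a time and to bound the probability that each step matters.

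## 3 Preliminaries and Main Model

### 3.1 The Stationary Hawkes Process

Immigrants arrive at the points $\dots<T_{-2}<T_{-1}<0<T_1<T_2<\cdots$ of a Poisson process of rate $\lambda_0>0$. Every customer has a Poisson number of children with mean $m\in(0,1)$. A child arrives after its parent with a delay, or birth time, distributed as $b>0$. Every customer brings a job distributed as $V>0$, where $\mathbb E V=1$. All these variables are independent. If $b$ has density $f$, the arrivals form the stationary Hawkes process with background intensity $\lambda_0$ and excitation function $mf$.

Cluster $l$ consists of immigrant $l$ and all its descendants. Let $K_l$ be its number of customers, $S_l$ its total work, and $T_l+H_l$ the time of its last arrival. The triples $(K_l,S_l,H_l)$ are i.i.d. copies of a triple $(K,S,H)$ and are independent of the immigrant times. Summing over generations gives $\mathbb ES=\mathbb EK=1/(1-m)$.

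### 3.2 The Hawkes/GI/1 Model and Assumptions

The server works at rate $\mu$. Suppose a queue starts at time $r$ with workload $w$ and receives work $A(I)$ during each interval $I$. Its workload at time $t\ge r$ is

$$
W(t)=\max\Big\{w+A[r,t)-\mu(t-r),\ \sup_{r\le s\le t}\big(A[s,t)-\mu(t-s)\big)\Big\}. \tag{1}
$$

This is left-continuous in $t$ and nondecreasing in $w$ and $A$.

The *observed busy period* $X(t)$ is the time since the last zero of $W$ in $[r,t]$. If there is no such zero, it equals $X(r)+t-r$. The *Hawkes memory* $N_0(t)$ is the collection of the queue's clusters whose first arrival is before $t$ and whose last arrival is at or after $t$. It records their family trees, their job sizes, and their arrival times measured from $t$. The *state* is

$$Z(t)=(W(t),X(t),N_0(t)).$$

An initial state at time $0$ is a triple $z=(w,x,\nu)$, where $\nu$ is a finite collection of finite clusters. Let $J$ be the work in $\nu$ that arrives at or after time $0$. Let $L$ be the last arrival time in $\nu$, with $L=0$ if $\nu$ is empty.

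The queue $Z^z$ starts from $z$ and receives the remaining jobs of $\nu$ together with all clusters $l\ge1$. Using the same clusters $l\ge1$ for every $z$ is the *semi-synchronous coupling*. We write $Z^\varnothing$ for the queue started with no work and no memory. Initial states are independent of the clusters $l\ge1$, so we take them to be deterministic. For random initial states the bounds hold conditionally.

For a random variable $U$, write $\psi_U(\theta)=\mathbb Ee^{\theta U}$.

**Assumption 1 (Stability).** $\lambda_0/(1-m)<\mu$.

**Assumption 2 (Light tails).** $\psi_b(\theta)$ and $\psi_V(\theta)$ are finite for some $\theta>0$.

## 4 Main Results

### 4.1 The Stationary Queue

Let $A$ count the work of all clusters, past and future. Loynes's workload is

$$
\tilde W(t)=\sup_{s\le t}\big(A[s,t)-\mu(t-s)\big). \tag{2}
$$

Let $\tilde X(t)=t-\sup\{s\le t:\tilde W(s)=0\}$, and let $\tilde N_0(t)$ be the memory formed from all clusters. The input is stationary, so the law $\pi$ of $\tilde Z(t)=(\tilde W(t),\tilde X(t),\tilde N_0(t))$ does not depend on $t$. We allow infinite values for now. The proof will show that they have probability zero and that $\pi$ is invariant.

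### 4.2 Exponential Ergodicity

Define

$$
\kappa(\theta)=\mu\theta-\lambda_0\big(\psi_S(\theta)-1\big),\qquad \Phi(\theta)=\mathbb Ee^{\theta(S+\mu H)}.
$$

Call $\theta>0$ *admissible* if $\kappa(\theta)>0$ and $\Phi(\theta)<\infty$.

**Lemma 1.** *Under Assumptions 1 and 2, every sufficiently small $\theta>0$ is admissible.*

The proof is a short induction over generations, given in Appendix A.1. From now on, fix any admissible $\theta$, write $\kappa=\kappa(\theta)$, and put

$$
p_t(z)=\exp\Big(-\big(\kappa t-\theta(w+J+\mu L)\big)_+\Big).
$$

**Theorem 1.** *Let two queues with initial states $z_i=(w_i,x_i,\nu_i)$, $i=1,2$, be semi-synchronously coupled, and let $D_0=|w_1-w_2|+\max(J_1,J_2)$. For all $t\ge0$ and $q\ge1$,*

$$
\mathbb E|W^1(t)-W^2(t)|^q\le D_0^q\,\big(p_t(z_1)+p_t(z_2)\big),
$$

$$
\mathbb E|X^1(t)-X^2(t)|^q\le (x_1+x_2+t)^q\,\big(p_t(z_1)+p_t(z_2)\big).
$$

**Theorem 2 (Exponential ergodicity).** *Let $M_0=\lambda_0\Phi(\theta)/\kappa$. For every initial state $z$ and every $t\ge0$,*

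$$
\big\|\mathbb P(Z^z(t)\in\cdot)-\pi\big\|_{TV}\le\min\Big\{e^{-\kappa t}\big(M_0+e^{\theta(w+J+\mu L)}\big),\,1\Big\}.
$$

Here $\|P-Q\|_{TV}=\sup_B|P(B)-Q(B)|$.

**Remark 1.** Theorem 2 and Corollary 1 of Chen and Hong (2023) are these bounds with $\kappa$ replaced by $\eta\mu$ and $\theta\mu L$ replaced by the larger quantity $(\eta+2\theta)\mu L$. They therefore follow for every $\eta\in(0,\kappa/\mu]$. Those authors also specify a particular pair $(\theta,\eta)$, uniformly over an interval of service rates. Appendix A.2 shows that their $\theta$ is admissible and that $\kappa(\theta)\ge2\eta\mu$, so this pair is covered too.

Their corollary is printed with a strict inequality but proved with a weak one. Enlarging $M_0$ makes the exponential bound strict. The bound by $1$ cannot be strict, since the distance at $t=0$ equals $1$ unless $z$ is an atom of $\pi$.

## 5 Proof of Theorems 1 and 2

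The only probabilistic quantity we need from the future input is the compound Poisson process $Y(t)=\sum_{l:\,0<T_l<t}S_l$. It bounds the work that the clusters $l\ge1$ deliver before time $t$, and it satisfies

$$
\mathbb Ee^{\theta(Y(t)-\mu t)}=e^{-\kappa t}. \tag{3}
$$

The only fact we need about queues is the following.

**Lemma 2 (Deletion).** *Two queues start at time $r$, the second with no work and no memory. The first has initial workload $w$ and input $A$. Its clusters are those of the second, together with extra clusters that have no arrivals after some time $u\ge r$. If $t\ge r$ and*

$$w+A[r,t)<\mu(t-u),$$

*then the two queues have the same state at time $t$.*

*Proof.* The hypothesis forces $t>u$. If the first server were busy throughout $(u,t]$, it would complete $\mu(t-u)$ units of work, which is more than it has received. So its workload is zero at some $s\in(u,t]$. By monotonicity in (1), the second workload is also zero at $s$. The inputs coincide from $s$ on, so the workloads agree on $[s,t]$, and hence so do their last zeros. Finally, the extra clusters end before $t$ and are absent from the memory at $t$. ∎

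### 5.1 Proof of Theorem 1

Apply Lemma 2 to $Z^z$ and $Z^\varnothing$, with $r=0$ and $u=L$. Since $A[0,t)\le J+Y(t)$, Markov's inequality and (3) give

$$
\mathbb P\big(Z^z(t)\ne Z^\varnothing(t)\big)\le\mathbb P\big(w+J+\mu L+Y(t)-\mu t\ge0\big)\le p_t(z). \tag{4}
$$

Hence the states of the two coupled queues differ at time $t$ with probability at most $p_t(z_1)+p_t(z_2)$.

It remains to bound the size of the difference. On any interval, the input of queue $i$ is the common input plus a number in $[0,J_i]$. Corresponding terms in (1) thus differ by at most $D_0$, so $|W^1(t)-W^2(t)|\le D_0$. Also $0\le X^i(t)\le x_i+t$, so $|X^1(t)-X^2(t)|\le x_1+x_2+t$. Both inequalities of the theorem follow. ∎

### 5.2 Proof of Theorem 2

Fix $t\ge0$. We show that

$$
\mathbb P\big(\tilde Z(t)\ne Z^\varnothing(t)\big)\le M_0e^{-\kappa t}. \tag{5}
$$

The theorem then follows by adding (4) and (5), because the total variation distance is at most $\mathbb P(Z^z(t)\ne\tilde Z(t))$.

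For $n\ge0$, define $Z^{(n)}$ in the same way as $\tilde Z$, but using only the clusters $l\ge1$ and the $n$ most recent past clusters $-1,\dots,-n$. In particular $Z^{(0)}(t)=Z^\varnothing(t)$.

For $n\ge1$, both $Z^{(n)}$ and $Z^{(n-1)}$ start empty at time $T_{-n}$, and their inputs differ only by cluster $-n$. Apply Lemma 2 with $r=T_{-n}$, $w=0$ and $u=T_{-n}+H_{-n}$. It shows that $Z^{(n)}(t)=Z^{(n-1)}(t)$ outside the event

$$
B_n=\big\{S_{-1}+\dots+S_{-n}+Y(t)\ge\mu(t-T_{-n}-H_{-n})\big\}.
$$

This is the event that the sum of the four independent variables

$$
Y(t)-\mu t,\qquad S_{-n}+\mu H_{-n},\qquad S_{-1}+\dots+S_{-(n-1)},\qquad \mu T_{-n}
$$

is nonnegative. Since $-T_{-n}$ is a sum of $n$ independent exponential variables of rate $\lambda_0$, Markov's inequality gives

$$
\mathbb P(B_n)\le e^{-\kappa t}\,\Phi(\theta)\,\psi_S(\theta)^{n-1}\Big(\frac{\lambda_0}{\lambda_0+\mu\theta}\Big)^{n}.
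$$

The condition $\kappa>0$ says exactly that this geometric sequence has ratio less than one. Therefore

$$
\sum_{n\ge1}\mathbb P(B_n)\le\frac{\lambda_0\Phi(\theta)\,e^{-\kappa t}}{\lambda_0+\mu\theta-\lambda_0\psi_S(\theta)}=M_0e^{-\kappa t}.
$$

Suppose that no $B_n$ occurs, so that $Z^{(n)}(t)=Z^\varnothing(t)$ for all $n$. We check that each component of $\tilde Z(t)$ also takes this common value.

- *Workload.* Exchanging the supremum over $n$ with the supremum in (2) shows that $W^{(n)}(s)\uparrow\tilde W(s)$ for every $s$. Hence $\tilde W(t)=W^\varnothing(t)$.
- *Busy period.* Let $\sigma=t-X^\varnothing(t)\in[0,t]$. Every $W^{(n)}$ vanishes at $\sigma$ by left-continuity, so $\tilde W(\sigma)=0$. On $(\sigma,t]$ we have $\tilde W\ge W^\varnothing>0$. Hence $\tilde X(t)=X^\varnothing(t)$.
- *Memory.* The collection $\tilde N_0(t)$ is the union of the $N_0^{(n)}(t)$, all of which equal $N_0^\varnothing(t)$.

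This proves (5).

Finally, we verify the two properties of $\pi$ promised in Section 4.1. The state $Z^\varnothing(t)$ is almost surely finite and $\tilde Z(t)$ has law $\pi$ for every $t$. Letting $t\to\infty$ in (5) thus shows that $\pi$ is carried by finite states. Splitting the supremum in (2) at $s=0$ gives (1) with $r=0$ and $w=\tilde W(0)$. So $\tilde Z$ is the queue started from $\tilde Z(0)$, which depends only on the past clusters, and $\pi$ is invariant. ∎

**Remark 2.** Stationary tail bounds are now a consequence of the proof. If no $B_n$ occurs, then $\tilde W$ has a zero in $[0,t]$, which forces $\tilde X(t)\le t$ and $\tilde W(0)\le\mu t$. By stationarity,

$$
\mathbb P(\tilde X(0)>t)\le M_0e^{-\kappa t},\qquad \mathbb P(\tilde W(0)>\mu t)\le M_0e^{-\kappa t}.
$$

## 6 Conclusion

Exponential ergodicity of the Hawkes/GI/1 queue follows from comparing both the transient and the stationary queue with the queue started empty. The same deletion lemma handles both comparisons. The branching structure enters only through the existence of an admissible $\theta$. Theorems 1 and 2 therefore hold for any input made of i.i.d. finite clusters that begin at independent Poisson times, provided such a $\theta$ exists. We have not determined the optimal convergence rate.

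## APPENDIX

## A Proofs of Auxiliary Results

### A.1 Proof of Lemma 1

Put $a_*=e^{m-1}/m>1$ and let $1\le a\le a_*$. Let $K^{[j]}$ count the customers in the first $j$ generations of a cluster, and set $g_j=\mathbb Ea^{K^{[j]}}$. Then $g_0=1$, and conditioning on the children of the immigrant gives $g_{j+1}=ae^{m(g_j-1)}$. If $g_j\le1/m$, then $g_{j+1}\le a_*e^{1-m}=1/m$. By induction and monotone convergence, $\mathbb Ea^K\le1/m$.

The length $H$ is at most the sum of the $K-1$ birth times in the cluster. Given the family tree, these birth times and the $K$ job sizes are independent. Hence

$$
\Phi(\theta)\le\mathbb E\Big[\big(\psi_V(\theta)\psi_b(\mu\theta)\big)^K\Big]\le\frac1m
\qquad\text{whenever }\ \psi_V(\theta)\psi_b(\mu\theta)\le a_*. \tag{6}
$$

By Assumption 2, this condition holds for all small $\theta>0$. In particular $\psi_S$ is finite near $0$, so $\kappa$ is differentiable there. We have $\kappa(0)=0$, and $\kappa'(0)=\mu-\lambda_0/(1-m)>0$ by Assumption 1. Thus $\kappa(\theta)>0$ for all small $\theta>0$. ∎

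### A.2 The Constants in Remark 1

This subsection serves only to compare constants. Chen and Hong take $\mu\in[\underline\mu,\bar\mu]$ and $\varepsilon>0$ with $\lambda_0/(1-m)<\underline\mu-\varepsilon$. They choose $\theta_0,\theta_1>0$ such that

$$
\psi_b(\theta_0)<a_*,\qquad \psi_V(\theta_1)<\psi_b(\theta_0/2),\qquad
\eta_1:=\frac12\Big(\theta_1-\frac{\lambda_0(\psi_S(\theta_1)-1)}{\underline\mu-\varepsilon}\Big)>0,
$$

and they set

$$
(\theta,\eta)=c\,(\theta_1,\eta_1),\qquad c=\frac{\min(\theta_0/2,\theta_1)}{6\max(\bar\mu,1)(\eta_1+2\theta_1)}.
$$

For any such choice, $c\le1$ and $\mu\theta\le\theta_0/2$. By monotonicity and Jensen's inequality,

$$\psi_V(\theta)\psi_b(\mu\theta)\le\psi_b(\theta_0/2)^2\le\psi_b(\theta_0)<a_*,$$

so (6) gives $\Phi(\theta)\le1/m$. The function $\kappa$ is concave and vanishes at $0$, so

$$\kappa(\theta)\ge c\,\kappa(\theta_1)\ge2c\mu\eta_1=2\eta\mu.$$

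Their $\theta$ is therefore admissible, and $M_0\le\lambda_0/(2m\eta\underline\mu)$ for every $\mu\in[\underline\mu,\bar\mu]$. ∎
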